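\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\blambda}{\bm{\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Balanced embedding by truncation]{An infinite dimensional balanced embedding problem: existence by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of J.~Sun and S.~Sun that the pair $(\C,0)$ has a $(\beta,1)$-balanced embedding into a projective Hilbert space for every $\beta\in[0,1)$. The embedding is a limit of polynomial solutions on discs of suitable area. One elementary inequality and Helly's selection theorem justify the limit. No flow, Tauberian argument or continuation in $\beta$ is needed.
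\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the existence theorem for the model balanced embedding problem of J.~Sun and S.~Sun \cite{SS}.

We recall their setting. Let $\hcal$ be a separable complex Hilbert space. For a line $[v]\in\mathbb P(\hcal)$, write $\iota([v])$ for the orthogonal projection onto it:
$$\iota([v])\,y=\frac{\langle y,v\rangle}{|v|^2}\,v .$$
Let $X$ be a complex manifold and $D$ a divisor in it, carrying volume forms $d\mu$ and $d\nu$. By a holomorphic embedding $F:X\to\mathbb P(\hcal)$ we mean an injective map that lifts locally to a holomorphic embedding into $\hcal$. It is called \emph{$(\beta,C)$-balanced} when
\begin{equation}\label{e:balanced}
\int_X\iota(F(z))\,d\mu+\beta\int_D\iota(F(z))\,d\nu=C\cdot\mathrm{Id},
\end{equation}
the operator integrals being taken in the weak sense. For finite dimensional $\hcal$, existence results of this kind go back to Bourguignon--Li--Yau \cite{BLY}; see also Donaldson \cite{D09}.

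In the model case $X=\C$, the form $d\mu$ is Lebesgue measure divided by $\pi$, and $D$ is the origin with unit mass. The space $\hcal$ is infinite dimensional. In \cite{SS} it is a space of entire functions, but its realization plays no role, because \eqref{e:balanced} is preserved by unitary isomorphisms. The result we reprove is \cite[Theorem 1.1]{SS}.

\begin{theorem}[Sun--Sun]\label{t:main}
The pair $(\C,0)$ admits a $(\beta,1)$-balanced embedding $F:\C\to\mathbb P(\hcal)$ for every $\beta\in[0,1)$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item The same proof shows that a $(\beta,C)$-balanced embedding of $(\C,0)$ exists exactly when $C>\max(\beta,0)$; see the end of Section \ref{s:limit}.
\item Uniqueness and asymptotics are separate questions, which we do not address. They are treated by J.~Sun in \cite{S2,S3}, and for $\beta=0$ by Miles--Williamson \cite{MW}.
\end{itemize}
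\end{remark}

Here is the plan of the proof. As in \cite{SS}, we look for $F$ of the form $F(z)=[\sqrt{c_0}:\sqrt{c_1}\,z:\sqrt{c_2}\,z^2:\cdots]$. Equation \eqref{e:balanced} then becomes the case $m_i=1-\beta\delta_{0i}$ of the system in the next statement.

\begin{theorem}\label{t:series}
Let $m_0,m_1,\ldots\in(0,1]$ satisfy $\sum_i m_i=\infty$. Then there is an entire function $f(x)=\sum_{i=0}^\infty c_ix^i$, with $c_0=1$ and all $c_i>0$, such that
\begin{equation}\label{e:system}
\int_0^\infty\frac{c_ix^i}{f(x)}\,dx=m_i,\qquad i=0,1,\ldots
\end{equation}
\end{theorem}

We truncate the series and the domain of integration together. For a polynomial of degree $n$ the $n+1$ integrands in \eqref{e:system} add up to $1$, so the interval of integration must have length
$$L_n=m_0+\cdots+m_n .$$
On $[0,L_n]$ a polynomial solution $f_n$ is found by minimizing a function of $n+1$ variables. Two things could go wrong as $n\to\infty$. First, mass could escape to $x=\infty$. This is prevented by the inequality $f_n(x)\geq 2f_n(x-2)$, which follows directly from the truncated equations. Second, the $f_n$ could blow up at a finite point $R$. But then the infinite total mass $\sum_i m_i$ would have to fit into $[0,R]$, which has room only for mass $R$.

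The model is motivated by the problem of extending Donaldson's theorem \cite{D01} to metrics with conical singularities. The only earlier proof of Theorem \ref{t:main} known to us is the one in \cite{SS}, on which \cite{S2,S3} rely. It constructs an infinite dimensional gradient flow as a limit of perturbed flows. It then proves lower bounds along the flow by Karamata's Tauberian method, proves upper bounds when $\beta<\frac12$, and restarts the flow repeatedly to reach all $\beta<1$. None of these steps is needed here. We do keep one idea, which \cite{SS} takes from Hall--Williamson \cite{HW}: to combine the monotonicity of $xf'(x)/f(x)$ with the value of $\int f(sx)/f(x)\,dx$. Our minimization is a weighted, circle invariant form of the standard properness argument in \cite[Section 2.2]{D09}. Passing from truncated problems to a full one by Helly's theorem is a classical device in the theory of moments.

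Section \ref{s:finite} solves the truncated equations and Section \ref{s:bound} bounds their solutions from below. Section \ref{s:limit} takes the limit and proves both theorems.

\section{The truncated equations and existence in finite degree}\label{s:finite}

From now on $\{m_i\}$ is a sequence as in Theorem \ref{t:series}, so that $L_n\to\infty$.

\begin{lem}\label{l:finite}
For each $n\geq1$ there is a polynomial $f_n(x)=\sum_{i=0}^n c_{n,i}x^i$, with $c_{n,0}=1$ and all $c_{n,i}>0$, such that
\begin{equation}\label{e:truncated}
\int_0^{L_n}\frac{c_{n,i}x^i}{f_n(x)}\,dx=m_i,\qquad i=0,\ldots,n.
\end{equation}
\end{lem}

\begin{proof}
Consider the smooth function on $\R^{n+1}$ given by
$$\Phi(\blambda)=\int_0^{L_n}\log\Big(\sum_{i=0}^n e^{\lambda_i}x^i\Big)dx-\sum_{i=0}^n m_i\lambda_i .$$
By the choice of $L_n$, it does not change when the same constant is added to every $\lambda_i$. So it takes all of its values on the closed set $\{\max_i\lambda_i=0\}$. On this set $\sum_i e^{\lambda_i}x^i\geq\min(1,x^n)$, and hence
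$$\Phi(\blambda)\geq\int_0^1 n\log x\,dx+\sum_{i=0}^n m_i|\lambda_i|=-n+\sum_{i=0}^n m_i|\lambda_i| .$$
Since all $m_i$ are positive, $\Phi$ attains a global minimum at some $\blambda$. With $c_{n,i}=e^{\lambda_i-\lambda_0}$, the equations $\partial\Phi/\partial\lambda_i=0$ are exactly \eqref{e:truncated}.
\end{proof}

\section{An a priori bound}\label{s:bound}

The following estimate is the only one we need.

\begin{lem}\label{l:bound}
For all $n\geq 1$ and $x\in[0,L_n]$ we have $f_n(x)\geq 2^{x/2-1}$.
\end{lem}

\begin{proof}
By H\"older's inequality $\tau\mapsto\log f_n(e^\tau)$ is convex. So for $s\in(0,1)$ the ratio $f_n(st)/f_n(t)$ is a non-increasing function of $t>0$. For $0<x\leq L_n$, this and \eqref{e:truncated} give
$$x\,\frac{f_n(sx)}{f_n(x)}\leq\int_0^{L_n}\frac{f_n(st)}{f_n(t)}\,dt=\sum_{i=0}^n m_is^i\leq\frac1{1-s}.$$
If $2<x\leq L_n$, we take $s=1-2/x$ and obtain
$$f_n(x)\geq 2f_n(x-2).$$
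The asserted bound holds for $x\leq2$ because $f_n\geq1$. The last inequality extends it to all of $[0,L_n]$ in steps of length $2$.
\end{proof}

\section{Infinite degree convergence}\label{s:limit}

We use Helly's selection theorem in its simplest form: \emph{a uniformly bounded sequence of non-increasing functions on $[0,\infty)$ has a subsequence that converges at every point.}

\begin{proof}[Proof of Theorem \ref{t:series}]
Put $w_n=1/f_n$ on $[0,L_n]$ and $w_n=0$ on $(L_n,\infty)$. These functions are non-increasing, and $0\leq w_n(x)\leq 2^{1-x/2}$ by Lemma \ref{l:bound}. From now on $n$ runs through a subsequence along which $w_n$ converges pointwise to a non-increasing function $w\geq0$. By dominated convergence,
$$\int_0^\infty x^iw_n\,dx\longrightarrow M_i:=\int_0^\infty x^iw\,dx<\infty\qquad\text{for each } i\geq0 .$$
By \eqref{e:truncated}, the left side equals $m_i/c_{n,i}$ for $n\geq i$. Taking $i=0$ gives $M_0=m_0>0$. So $w$ is positive on a set of positive measure, and every $M_i$ is positive. Therefore $c_{n,i}\to c_i:=m_i/M_i>0$, where $c_0=1$ and
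\begin{equation}\label{e:moments}
\int_0^\infty c_ix^iw(x)\,dx=m_i,\qquad i=0,1,\ldots
\end{equation}
It remains to prove that $\sum_i c_ix^i$ converges for all $x\geq0$ and has sum $1/w(x)$.

First, $w$ has no zero. For $n\geq k$ we have $w_n(x)\sum_{i=0}^kc_{n,i}x^i\leq1$, and so in the limit $w(x)\sum_{i=0}^kc_ix^i\leq1$. If $w(R)=0$, then $w$ vanishes on $[R,\infty)$, and \eqref{e:moments} gives
$$L_k=\int_0^R w(x)\sum_{i=0}^kc_ix^i\,dx\leq R\qquad\text{for every }k.$$
This contradicts $L_k\to\infty$.

Hence $f_n(x)\to1/w(x)<\infty$ for every $x\geq0$. Fix $x$, and set $c_{n,i}=0$ for $i>n$. The number $K=\sup_nf_n(2x)$ is finite, and $c_{n,i}x^i\leq 2^{-i}K$ for all $n$ and $i$. Dominated convergence for series now yields
$$f(x):=\sum_{i=0}^\infty c_ix^i=\lim_n f_n(x)=\frac1{w(x)} .$$
Thus $f$ is entire, and \eqref{e:moments} is \eqref{e:system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
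Let $f$ be given by Theorem \ref{t:series} with $m_i=1-\beta\delta_{0i}$. Choose an orthonormal basis $\{e_i\}_{i\geq0}$ of $\hcal$ and set
$$v(z)=\sum_{i=0}^\infty\sqrt{c_i}\,z^ie_i,\qquad F(z)=[v(z)].$$
Since $f$ is entire, the series converges in $\hcal$ locally uniformly in $z$. So $v$ is holomorphic, and $|v(z)|^2=f(|z|^2)$. The first two coordinates of $v$ are $1$ and $\sqrt{c_1}\,z$, so $F$ is a holomorphic embedding.

In the coordinates $x=|z|^2$ and $\theta=\arg z$ we have $d\mu=dx\,d\theta/2\pi$. Let $y=\sum_iy_ie_i\in\hcal$. Parseval's identity in $\theta$, Tonelli's theorem and \eqref{e:system} give
$$\int_\C\langle\iota(F(z))y,y\rangle\,d\mu=\int_\C\frac{|\langle v(z),y\rangle|^2}{f(|z|^2)}\,d\mu=\sum_{i=0}^\infty|y_i|^2\int_0^\infty\frac{c_ix^i}{f(x)}\,dx=|y|^2-\beta|y_0|^2 .$$
Also $\langle\iota(F(0))y,y\rangle=|y_0|^2$, because $v(0)=e_0$. So for $C=1$ the two sides of \eqref{e:balanced} have the same quadratic form, and by polarization they are equal.
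\end{proof}

\begin{remark}
Replacing $f(x)$ by $f(x/B)$, with $B>0$, multiplies every integral in \eqref{e:system} by $B$. So Theorem \ref{t:series} holds for any bounded positive sequence with divergent sum. The choice $m_i=C-\beta\delta_{0i}$ then gives a $(\beta,C)$-balanced embedding of $(\C,0)$ whenever $C>\max(\beta,0)$. This condition is also necessary. Testing \eqref{e:balanced} on a unit vector in the line $F(0)$ gives $C>\beta$, and testing it on a unit vector orthogonal to $F(0)$ but not to $F(1)$ gives $C>0$.
\end{remark}

\end{document}
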